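\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Keum--Naie surfaces and their fundamental group]{Keum--Naie surfaces are determined by a finite quotient of their fundamental group}
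\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The double covers of $8$-nodal Enriques surfaces found by Keum and by Naie (\cite{keum}, \cite{naie}) are minimal surfaces of general type with $p_g=0$ and $K^2=4$. Their fundamental group $\Ga$ is an extension of $(\ZZ/2\ZZ)^2$ by $\ZZ^4$.

Bauer and Catanese \cite{BC} proved that these surfaces are characterized by their homotopy type, and that they fill up a connected component of the moduli space which is irreducible, normal and unirational, of dimension $6$. They conjectured that, for a minimal surface, the homotopy type can be replaced by the two conditions $K^2=4$ and $\pi_1\cong\Ga$. They also reduced this conjecture to the classification of the surfaces attaining equality in the Severi inequality. That classification was later obtained by Barja, Pardini and Stoppino \cite{BPS} and by Lu and Zuo \cite{LZ}, so the conjecture holds. To our knowledge, this is the strongest topological characterization available so far.

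In all these results the value of $K^2$ is part of the data. If one only knows that $p_g=0$ and $\pi_1\cong\Ga$, the Severi inequality gives $K^2\geq4$ and leaves the larger values open. Does the fundamental group by itself single out the Keum--Naie surfaces among the surfaces with $p_g=0$?

We show that it does, and that a quotient of order $256$ is already enough. For a group $\pi$ let
$$\pi^{(1)}:=\pi,\qquad \pi^{(k+1)}:=(\pi^{(k)})^2\,[\pi,\pi^{(k)}]$$
be its lower $2$-central series.

\begin{theo}\label{main}
Let $S$ be a minimal smooth complex projective surface with $p_g(S)=0$, and set $\pi:=\pi_1(S)$. The following are equivalent:
\begin{enumerate}
\item $S$ is a Keum--Naie surface;
\item $\pi\cong\Ga$;
\item $\pi/\pi^{(3)}$ is isomorphic to $\Ga/\Ga^{(3)}$, a group of order $256$;
\item $H^1(S,\FF_2)$ has a basis $\alpha_1,\alpha_2,\beta_1,\beta_2$ such that the kernel of the cup product $\Sym^2H^1(S,\FF_2)\to H^2(S,\FF_2)$ is spanned by
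\begin{equation}\tag{$*$}
\alpha_1(\alpha_1+\alpha_2),\quad \alpha_2(\alpha_1+\alpha_2),\quad \beta_1(\beta_1+\alpha_2),\quad \beta_2(\beta_2+\alpha_1);
\end{equation}
\item $K_S^2=4$ and $S$ has a finite \'etale cover of irregularity $q\geq2$.
\end{enumerate}
Moreover, the connected component of the Gieseker moduli space formed by the Keum--Naie surfaces is a rational variety.
\end{theo}

Conditions (2), (3) and (4) contain no assumption on $K^2_S$, and (3) and (4) do not even presuppose that $\pi$ is infinite. In particular, among surfaces with $p_g=0$, the Keum--Naie surfaces are recognized by their algebraic fundamental group, and also by their cohomology ring modulo $2$.

The table below shows the limits of such a statement. By the second row the hypothesis $p_g=0$ is necessary. By the third, the nilpotent group of class two in (3) cannot be replaced by the abelianization. By the fourth, $q\geq2$ cannot be weakened to $q\geq1$ in (5). Here $\ZZ_n:=\ZZ/n\ZZ$, and $\Pi_2$ is the fundamental group of a curve of genus $2$.

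\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$K^2$&$p_g$&$H_1$&$\pi_1$&reference\\
\hline\hline
$4$&$0$&$\ZZ_2^3\times\ZZ_4$&$\Ga$&\cite{keum}, \cite{naie}\\
\hline
$4k$&$k-1$&$\ZZ_2^3\times\ZZ_4$&$\Ga$&Example \ref{higher}\\
\hline
$6$&$0$&$\ZZ_2^3\times\ZZ_4$&$\Pi_2\hookrightarrow\pi_1\twoheadrightarrow\ZZ_2\times\ZZ_4$&\cite{BCGP}\\
\hline
$4$&$0$&$\ZZ_2^3$&$\ZZ^2\rtimes\ZZ_2$&\cite{BCGP}\\
\hline
\end{tabular}
\medskip
\end{center}

The main step is the implication (4) $\Rightarrow$ (5). Each nonzero class modulo $2$ in the N\'eron--Severi lattice which comes from a product of two classes of degree one yields a projectively flat bundle of rank two, and so has square divisible by $4$. The relations $(*)$ provide a plane of such classes. A unimodular lattice of signature $(1,n)$ has room for this plane only if $n\geq5$, whence $K_S^2\leq4$. When $K_S^2=4$ the plane must contain the canonical class. The corresponding bundles then have so many sections that an irregular cover is forced.

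Bounding the Euler number of a $4$-manifold through the cohomology of its fundamental group is an idea of Hausmann and Weinberger \cite{HW}, refined with cup products by Kirk and Livingston \cite{KL}. Projectively flat bundles with $c_1^2=4$ and $c_2=1$ were used by Catanese and Tovena \cite{CT} and by Kotschick \cite{Ko} to study base points of the bicanonical system. The implication (5) $\Rightarrow$ (1) rests on \cite{BPS} and \cite{LZ}.

\smallskip
In section 1 we recall the construction of the surfaces and compute the cup product of $\Ga$. Section 2 shows that (4) leaves only the values $K^2_S=3,4$, and section 3 excludes the first of them.

Section 4 produces the irregular cover, and section 5 completes the proof of the equivalences. Rationality is proved in section 6. The short section 7 contains some consequences and an open question.

We write $\equiv$ for linear equivalence and $\sim$ for numerical equivalence.

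\section{The group $\Ga$ and its quotient of order $256$}

We use the description of Keum--Naie surfaces given in \cite[Section 1]{BC}. Let $E_i=\CC/\Lam_i$, with $\Lam_i=\ZZ e_i\oplus\ZZ e_i'$, be two elliptic curves. The group $\Ga$ is generated by the translations in $\Lam:=\Lam_1\oplus\Lam_2$ and by
$$\ga_1(z_1,z_2)=\Big(z_1+\frac{e_1}2,-z_2\Big),\qquad \ga_2(z_1,z_2)=\Big(-z_1,z_2+\frac{e_2}2\Big).$$
The quotient $G:=\Ga/\Lam\cong(\ZZ/2\ZZ)^2$ acts on $E_1\times E_2$. Its only nontrivial element with fixed points is $\sigma:=\ga_1\ga_2$. The line bundle
$$\LL:=\hol_{E_1}\big([0]+[\tfrac{e_1}2]\big)\boxtimes\hol_{E_2}\big([0]+[\tfrac{e_2}2]\big)$$
belongs to an invariant divisor, so it has a natural $G$-linearization. We twist this linearization by the character $\ga_1\mapsto1$, $\ga_2\mapsto-1$.

\begin{defin}\label{defKN}
Let $f$ be an invariant section of $\LL^{\otimes2}$ such that $\hat X:=\{w^2=f\}\subset\LL$ has at most rational double points and $G$ acts freely on $\hat X$. The minimal resolution of $\hat X/G$ is called a \emph{Keum--Naie surface}.
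\end{defin}

By \cite[Section 1]{BC}, such a surface is minimal of general type, with $K^2=4$, $p_g=q=0$ and $\pi_1\cong\Ga$. Thus (1) $\Rightarrow$ (2) $\Rightarrow$ (3) in Theorem \ref{main}. We now prove (3) $\Rightarrow$ (4).

For a finitely generated group $\pi$, let $R(\pi)$ be the kernel of the cup product $\Sym^2H^1(\pi,\FF_2)\to H^2(\pi,\FF_2)$. If $\pi=\pi_1(S)$, then $H^2(\pi,\FF_2)$ injects into $H^2(S,\FF_2)$, so $R(\pi)$ is the kernel appearing in (4).

\begin{lemma}\label{five}
We have $\dim R(\pi)=\dim_{\FF_2}\pi^{(2)}/\pi^{(3)}$ and $R(\pi)=R(\pi/\pi^{(3)})$.
\end{lemma}

\begin{proof}
The group $V:=\pi/\pi^{(2)}$ is elementary abelian. Hence $H^1(V,\FF_2)=H^1(\pi,\FF_2)$ and $H^2(V,\FF_2)=\Sym^2H^1(V,\FF_2)$. The five term exact sequence of $\pi\to V$ gives
$$0\to\Hom(\pi^{(2)}/\pi^{(3)},\FF_2)\to H^2(V,\FF_2)\to H^2(\pi,\FF_2),$$
which proves the first assertion. The inclusion $R(\pi/\pi^{(3)})\subset R(\pi)$ is then one of spaces of equal dimension.
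\end{proof}

\begin{prop}
The group $\Ga/\Ga^{(3)}$ has order $256$, and $R(\Ga)$ is spanned by the elements $(*)$ for a suitable basis of $H^1(\Ga,\FF_2)$.
\end{prop}

\begin{proof}
The elements of $\Ga$ are the maps
$$(z_1,z_2)\mapsto\Big((-1)^{m_2}z_1+m_1\frac{e_1}2+n_1e_1',\ (-1)^{m_1}z_2+m_2\frac{e_2}2+n_2e_2'\Big)$$
with $m_i,n_i\in\ZZ$. Let $\alpha_i$ and $\beta_i$ be the residues of $m_i$ and $n_i$ modulo $2$. They define a surjection $\Ga\to\FF_2^4$ with kernel $\langle e_1,e_2,2e_1',2e_2'\rangle$. This kernel is generated by squares, since $e_i=\ga_i^2$, so it equals $\Ga^{(2)}$. Conjugation changes its four generators at most by a sign, so $\Ga^{(3)}=2\,\Ga^{(2)}$. Therefore $|\Ga/\Ga^{(3)}|=2^8$ and $\dim R(\Ga)=4$.

The infinite dihedral group $\{t\mapsto(-1)^st+m\}$ is the free product of the groups generated by $t\mapsto-t$ and $t\mapsto1-t$. Each of the classes $m$, $m+s$ modulo $2$ vanishes on one of the two factors, so their cup product is zero. The group $\Ga$ maps to the dihedral group in four ways, with $(s,m)$ equal to
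$$(\alpha_2,m_1),\quad(\alpha_1,m_2),\quad(\alpha_2,n_1),\quad(\alpha_1,n_2).$$
So the four independent elements $(*)$ lie in $R(\Ga)$, and they span it.
\end{proof}

\section{Projectively flat bundles and the intersection form}

For a surface with $p_g=q=0$ we identify $\Pic(S)$ with $H^2(S,\ZZ)$, and we let $T$ be its torsion subgroup. The $2$-torsion subgroup $T[2]$ is identified with $H^1(S,\FF_2)$. By Noether's formula, $\Num(S)=\Pic(S)/T$ is a unimodular lattice of signature $(1,9-K_S^2)$.

This section is devoted to the following result.

\begin{theo}\label{bound}
Let $S$ be a minimal surface with $p_g=0$ satisfying (4). Then $S$ is of general type and $K_S^2\in\{3,4\}$. If $K_S^2=4$, there are $\eta\in T$ and linearly independent $a,b\in H^1(S,\FF_2)$ such that $K_S+\eta$ reduces to $a^2+ab+b^2$ in $H^2(S,\FF_2)$.
\end{theo}

We first construct the bundles that will be used throughout.

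\begin{lemma}\label{bundle}
Let $S$ be a surface with $p_g=q=0$. Let $a,b\in H^1(S,\FF_2)$ be linearly independent, and let $p_0:S_0\to S$ be the \'etale $(\ZZ/2\ZZ)^2$-cover which they define. Suppose that $D\in\Pic(S)$ reduces to $a^2+ab+b^2$. Then there is a rank two vector bundle $\sE$ with $\det\sE=\hol_S(D)$ and with the following properties.
\begin{itemize}
\item[i)] $p_0^*\sE=N\oplus N$ for a line bundle $N$.
\item[ii)] $\Sym^2\sE=\bigoplus_{j=1}^3\hol_S(D+\delta_j)$, where $\{\delta_1,\delta_2,\delta_3\}=\{a,b,a+b\}$. If a section $s$ of $\sE$ pulls back to $(s_1,s_2)$, then the three components of $s^2$ pull back to
$$x_1=s_1^2-s_2^2,\qquad x_2=\sqrt{-1}\,(s_1^2+s_2^2),\qquad x_3=2s_1s_2.$$
\item[iii)] $D^2=4c_2(\sE)$.
\end{itemize}
For $t\in T$, the same holds for $\sE\otimes t$, with $D+2t$ and $N\otimes p_0^*t$ in place of $D$ and $N$.
\end{lemma}

\begin{proof}
Let $Q_8\subset SL_2(\CC)$ be the quaternion group, generated by
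$$\begin{pmatrix}\sqrt{-1}&0\\0&-\sqrt{-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
On a good open covering of $S$, represent $(a,b)$ by a cocycle with values in $Q_8/\{\pm1\}$, and lift it to a cochain $g_{ij}\in Q_8$. Every noncentral element of $Q_8$ has square $-1$. So the coboundary of $(g_{ij})$, which has values in $\{\pm1\}$, represents $a^2+ab+b^2$.

Let $d_{ij}$ be square roots of transition functions of $\hol_S(D)$. Their coboundary represents the reduction of $D$. After changing some signs we may therefore assume that the two coboundaries are equal. Then $(d_{ij}g_{ij})$ is a cocycle, and it defines $\sE$.

On $S_0$ the cocycle $(a,b)$ is a coboundary. Hence, after changing frames by elements of $Q_8$, the transition matrices of $p_0^*\sE$ become scalar. This gives i). The quadratic forms $x_1,x_2,x_3$ are eigenvectors for the three nontrivial characters of $Q_8$, which gives ii). Finally $\Sym^2\sE\otimes\hol_S(-D)$ is a sum of torsion line bundles, so its second Chern class $4c_2(\sE)-D^2$ vanishes. The last assertion is clear.
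\end{proof}

For the rest of the section, $S$ is as in Theorem \ref{bound}. Set $\tau:=\alpha_1+\alpha_2$. The relations $(*)$ read
\begin{equation}\label{rel}
\alpha_1^2=\alpha_1\alpha_2=\alpha_2^2,\qquad\beta_1^2=\alpha_2\beta_1,\qquad\beta_2^2=\alpha_1\beta_2.
\end{equation}
The image $I\subset H^2(S,\FF_2)$ of the cup product therefore has the basis
\begin{equation}\label{basis}
\alpha_1^2,\quad\beta_1^2,\quad\beta_2^2,\quad\tau\beta_1,\quad\tau\beta_2,\quad\beta_1\beta_2.
\end{equation}
In particular $\tau$ is the only nonzero class of degree one whose square is zero. Reductions of integral classes of degree one have square zero, so $b_1(S)\leq1$. Hence $q(S)=0$.

\begin{lemma}\label{plane}
There is a subspace $W\subset\Num(S)/2\Num(S)$ of dimension at least $2$ with the following property. If the class of $D\in\Pic(S)$ is a nonzero element of $W$, then for some $t\in T$ the class $D+t$ reduces to $a^2+ab+b^2$, with $a,b$ linearly independent. In particular $D^2$ is divisible by $4$.
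\end{lemma}

\begin{proof}
Consider the subspaces
$$\overline T:=T/2T\ \subset\ P:=\Pic(S)/2\Pic(S)\ \subset\ H^2(S,\FF_2).$$
Since $H^1(S,\FF_2)$ has dimension $4$, the space $\overline T$ has dimension $4$. The space $P$ has codimension $4$, because its cokernel is the $2$-torsion of $H^3(S,\ZZ)\cong H_1(S,\ZZ)$. These two spaces are orthogonal for the cup product, so $P=\overline T^{\perp}$ by Poincar\'e duality. The square of a class of degree one is the reduction of its integral Bockstein, so it lies in $\overline T$.

We claim that $I$ is totally isotropic. A product of two squares vanishes, since $\overline T$ is isotropic. By \eqref{rel} we have $\tau\alpha_i=0$, hence $\tau^2=0$ and $\tau c^2=0$ for all $c\in H^1(S,\FF_2)$. So $\tau\beta_1$ and $\tau\beta_2$ are orthogonal to all the classes \eqref{basis}. The remaining products are $(\beta_1\beta_2)^2=\beta_1^2\beta_2^2=0$ and
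$$\beta_1\beta_2\cdot\beta_i^2=\beta_1\beta_2\cdot\alpha_1^2=\beta_1\beta_2\,\alpha_1\alpha_2=\beta_1^2\beta_2^2=0.$$

Now $I\cap P$ is the kernel of the pairing map $I\to\overline T^{\vee}$. By the claim, the image of this map annihilates $I\cap\overline T$. Therefore
$$\dim(I\cap P)\geq6-\big(4-\dim(I\cap\overline T)\big).$$
So the image $W$ of $I\cap P$ in $P/\overline T=\Num(S)/2\Num(S)$ has dimension at least $2$.

Every element of the second exterior power of the $3$-dimensional space $\langle\tau,\beta_1,\beta_2\rangle$ is decomposable. By \eqref{basis}, every element of $I$ is thus congruent modulo squares, hence modulo $\overline T$, to one of the form $a^2+ab+b^2$. If $a,b$ are dependent, this element lies in $\overline T$. This proves the stated property, and the last assertion follows from Lemma \ref{bundle} iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose that $S$ is not of general type. Then it is rational, or elliptic over $\PP^1$ with $\chi=1$. In the second case $\pi_1(S)=\langle c_1,\dots,c_r\mid c_i^{m_i},\,c_1\cdots c_r\rangle$, where the $m_i$ are the multiplicities of the multiple fibres (\cite[Chapter II]{FM}). There is only one more relation than there are generators, so
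$$\dim H^2(\pi_1(S),\FF_2)\leq\dim H^1(\pi_1(S),\FF_2)+1=5.$$
Both cases contradict $\dim I=6$. So $S$ is of general type.

If $K_S^2\leq2$, the algebraic fundamental group has order at most $9$, by results of Reid and Xiao (see \cite{BCP}). This is impossible, as $|T[2]|=16$.

Assume then that $n:=9-K_S^2\leq5$. All elements of $W$ have square divisible by $4$, so $W$ is totally isotropic modulo $2$. Hence $n\geq3$. An even unimodular lattice has signature divisible by $8$, so $\Num(S)$ is odd. It therefore has an orthogonal basis $\ell_0,\dots,\ell_n$ with $\ell_0^2=1$ and $\ell_i^2=-1$ for $i>0$. We regard it as a sublattice of the analogous lattice with basis $\ell_0,\dots,\ell_5$.

In this larger lattice, the nonzero classes modulo $2$ whose square is divisible by $4$ are
$$\kappa:=\ell_0+\dots+\ell_5,\qquad f_i:=\ell_0+\ell_i,\qquad f_i+\kappa\qquad(1\leq i\leq5).$$
The class $\kappa$ is orthogonal to all of them modulo $2$, while $f_i\cdot f_j$ is odd for $i\neq j$. It follows that $W=\{0,\kappa,f_i,f_i+\kappa\}$ for some $i$. Since $\kappa$ involves $\ell_5$, we get $n=5$, that is, $K_S^2=4$.

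Finally, $K_S$ is a characteristic vector, so its class modulo $2$ is $\kappa\in W$. Lemma \ref{plane} gives $\eta$, $a$ and $b$.
\end{proof}

\section{Surfaces with $K^2=3$ do not occur}

\begin{theo}\label{three}
No minimal surface with $p_g=0$ and $K^2=3$ satisfies (4).
\end{theo}

We shall use three known results.
\begin{itemize}
\item[a)] A minimal surface of general type with $p_g=0$ and $K^2=3$ has no irregular finite \'etale cover (\cite[Theorem 1.2]{MP}).
\item[b)] A nondegenerate surface in $\PP^r$ has degree at least $r-1$, and at least $2r-2$ if it is not birationally ruled (\cite[Lemme 1.4]{Be}).
\item[c)] A nondegenerate irreducible curve of degree $d$ in $\PP^n$ has geometric genus at most $\sum_{j\geq1}\max\{0,\,d-1-j(n-1)\}$ (Castelnuovo's bound, \cite[III.2]{ACGH}).
\end{itemize}
The argument is modelled on Beauville's treatment of the canonical map in \cite[Section 5]{Be}, but it is applied to a smaller linear system.

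Suppose that $S$ is a counterexample. By Lemma \ref{five}, the group $Q:=\pi/\pi^{(3)}$ has order $256$. It is not elementary abelian, so it has an element of order $4$. Let $p:Z\to S$ be the corresponding \'etale cover. Then $\chi(\hol_Z)=256$, and $q(Z)=0$ by a).

\begin{lemma}\label{half}
There are $C\in\Pic(S)$ with $C^2=0$, $K_SC=2$, and a $Q$-invariant class $N\in\Pic(Z)$ with $2N\equiv p^*C$. Moreover
$$h^0(N)+h^0(K_Z-N)\geq128.$$
\end{lemma}

\begin{proof}
The orthogonal complement of $K_S$ in $\Num(S)$ is even and negative definite, of rank $6$ and discriminant $3$. So it is of type $E_6$. Its unimodular gluing with $\ZZ K_S$ is unique up to sign. Hence there is an orthogonal basis $\ell_0,\dots,\ell_6$, with $\ell_0^2=1$ and the other squares equal to $-1$, in which $K_S\sim3\ell_0-\ell_1-\dots-\ell_6$.

There are $27$ nonzero classes modulo $2$ with square divisible by $4$. They are represented by
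$$\ell_0-\ell_i,\qquad2\ell_0-\ell_i-\ell_j-\ell_k-\ell_l,\qquad3\ell_0-2\ell_i-\sum_{j\neq0,i}\ell_j,$$
and all these vectors satisfy $C^2=0$, $K_SC=2$. By Lemma \ref{plane}, we can apply Lemma \ref{bundle} to a divisor $C$ in one of these numerical classes.

The cover $Z$ dominates $S_0$, so $p^*\sE=N\oplus N$ with $2N\equiv p^*C$. For $g\in Q$ we have $g^*N\oplus g^*N\cong N\oplus N$, so $g^*N\cong N$. Finally $N^2=0$ and $K_ZN=256$, so that $\chi(N)=128$. The inequality follows from Serre duality.
\end{proof}

\begin{lemma}\label{moving}
The moving part $|M|$ of $|K_Z-N|$ is not composed with a pencil, and
$$h^0(M)\geq125,\qquad M^2=256,\qquad K_ZM=512.$$
\end{lemma}

\begin{proof}
Let $L$ be $N$ or $K_Z-N$, assume that $h^0(L)\geq2$, and let $|M|$ be the moving part of $|L|$. The fixed part is $Q$-invariant, so it is the pullback of an effective divisor $\Delta$ on $S$. Thus $2M\equiv p^*D$, where $D=C-2\Delta$ or $D=2K_S-C-2\Delta$ respectively. We have
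$$M^2=64D^2,\qquad K_ZM=128K_SD.$$
Here $D$ is nef and $D^2$ is divisible by $4$. Also $K_SD\leq2$ in the first case and $K_SD\leq4$ in the second. The index theorem gives $3D^2\leq(K_SD)^2$. Hence either $D^2=0$, or $L=K_Z-N$ and $D^2=K_SD=4$.

Suppose that $|M|$ is composed with a pencil, as is the case when $D^2=0$. Since $q(Z)=0$, this is a linear pencil $|F|$, and $M\equiv kF$ with $k\geq h^0(M)-1$. The $2$-group $Q$ acts on $|F|\cong\PP^1$ through a cyclic or dihedral group, so it has an orbit of length at most $2$. Therefore some member of $|2F|$ is a pullback from $S$, and the positive integer $2K_ZF$ is divisible by $256$. It follows that $k\leq K_SD$, so $h^0(L)\leq K_SD+1$.

We conclude that $h^0(N)\leq3$. By Lemma \ref{half}, $h^0(K_Z-N)\geq125$. This exceeds $5$, so the moving part of $|K_Z-N|$ is not composed with a pencil, and $D^2=K_SD=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
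Let $\varphi$ be the map defined by $|M|$, with image $\Sigma\subset\PP^r$, $r\geq124$. We have $\deg\varphi\cdot\deg\Sigma\leq256$, so $\deg\varphi\leq2$ by b).

Assume that $\varphi$ is birational. Resolve the base points of $|M|$ and take a general member of the resulting free system. It is a smooth irreducible curve, of genus $g$ say, and adjunction gives $2g-2\geq K_ZM=512$. On the other hand, it is birational to a nondegenerate curve of degree at most $256$ in $\PP^{r-1}$. So c) gives $g\leq133+11=144$, a contradiction.

Assume that $\deg\varphi=2$. Then $\deg\Sigma\leq128<2r-2$. So $\Sigma$ is ruled by b), and it is rational because $q(Z)=0$. The involution $\iota$ defined by $\varphi$ is an automorphism of the minimal surface $Z$. It commutes with $Q$, since $Q$ preserves $|M|$.

Let $g\in Q$ have order $4$. By the holomorphic Lefschetz formula, $g$ has a fixed point on the minimal resolution of the rational surface $Z/\iota$. So there is $z\in Z$ with $g(z)\in\{z,\iota(z)\}$. Then $g^2(z)=z$, although $Q$ acts freely.
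\end{proof}

\section{Surfaces with $K^2=4$: construction of an irregular cover}

Together with Theorems \ref{bound} and \ref{three}, the next result proves (4) $\Rightarrow$ (5).

\begin{theo}\label{irregular}
Let $S$ be a minimal surface with $p_g=0$, $K_S^2=4$ and $\dim H^1(S,\FF_2)\geq4$. Assume that, for some $\eta\in T$, the class $K_S+\eta$ reduces to $a^2+ab+b^2$ with $a,b$ linearly independent. Then the maximal abelian \'etale cover of $S$ has irregularity at least $2$.
\end{theo}

Let $\sE$ be the bundle given by Lemma \ref{bundle} for $D=K_S+\eta$. It has $c_2(\sE)=1$.

\begin{lemma}\label{many}
After replacing $\sE$ by a twist with an element of $T$, we have
$$\sum_{t\in T[2]}h^0(\sE\otimes t)\geq8.$$
\end{lemma}

\begin{proof}
Riemann--Roch gives $\chi(\sE\otimes t)=1$ for every $t\in T$. Serre duality gives $h^2(\sE\otimes t)=h^0(\sE\otimes\hol_S(-\eta-t))$. Summing over $T$ we obtain $\sum_{t\in T}h^0(\sE\otimes t)\geq|T|/2$. So the sum over some coset of $T[2]$ is at least $|T[2]|/2\geq8$.
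\end{proof}

We make this replacement and change $\eta$ accordingly. To a nonzero section $s$ of $\sE\otimes t$, with $t\in T[2]$, we attach the rational map
$$\psi_s:=(s_1:s_2):S_0\dashrightarrow\PP^1.$$

\begin{lemma}\label{zeros}
The section $s$ does not vanish on any curve, and $\psi_s$ is not a morphism. Moreover, $\psi_s$ determines $t$, and it determines $s$ up to a scalar.
\end{lemma}

\begin{proof}
Let $\Delta$ be the divisorial part of the zero scheme of $s$. Dividing $s_1,s_2$ by an equation of $p_0^*\Delta$, we get two sections with finitely many common zeros. Hence $K_S-2\Delta$ is nef.

This class is not numerically trivial, because $K_S$ is characteristic in the odd lattice $\Num(S)$. By the index theorem $K_S(K_S-2\Delta)>0$, so $K_S\Delta\leq1$. The inequality $(K_S-2\Delta)^2\geq0$ and the index theorem give
$$K_S\Delta-1\leq\Delta^2\leq\tfrac14(K_S\Delta)^2.$$
Since $\Delta^2$ and $K_S\Delta$ have the same parity, both are zero. Thus $\Delta\sim0$, and so $\Delta=0$.

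As $c_2(\sE\otimes t)=1$, the section $s$ has a zero. So $s_1$ and $s_2$ have an isolated common zero, which is a point of indeterminacy of $\psi_s$.

If $s'\in H^0(\sE\otimes t')$ defines the same map, then $s'/s$ is a rational section of $t'-t$. It has neither zeros nor poles, by the first assertion. So $t=t'$ and $s'/s$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irregular}]
Set $\eta_j:=\eta+\delta_j$ for $j=1,2,3$. For every $t\in T[2]$ and every nonzero $s\in H^0(\sE\otimes t)$, Lemma \ref{bundle} provides three sections
$$x_j\in H^0(S,K_S+\eta_j),\qquad\text{with }\ x_1^2+x_2^2+x_3^2=0\ \text{ on }S_0.$$
The three spaces do not depend on $t$. The map $(x_1:x_2:x_3)$ is the composition of $\psi_s$ with a fixed isomorphism of $\PP^1$ onto a conic. In particular, no $x_j$ is zero.

We claim that at least two of the spaces $H^0(K_S+\eta_j)$ have dimension at least $2$. Otherwise we may assume, by symmetry, that those with $j=2,3$ have dimension $1$. Fix $s$. Let $s'$ be any nonzero section of any $\sE\otimes t'$ with $t'\in T[2]$, and let $x'_j$ be the associated sections. Then
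$$x_2'=\lambda x_2,\qquad x_3'=\mu x_3,\qquad\lambda,\mu\in\CC^*.$$

Suppose that $\lambda^2\neq\mu^2$. Then $(x_1:x_1':x_2:x_3)$ maps $S_0$ to the curve
$$x_1^2+x_2^2+x_3^2=x_1'^{\,2}+\lambda^2x_2^2+\mu^2x_3^2=0$$
in $\PP^3$, which is smooth of genus one. A rational map from a smooth surface to such a curve is a morphism. Projecting to the conic, we find that $\psi_s$ is a morphism, contrary to Lemma \ref{zeros}.

Hence $\lambda^2=\mu^2$, and $(x_1':x_2':x_3')=(\pm x_1:\pm x_2:x_3)$. So there are at most four possibilities for $\psi_{s'}$. By Lemma \ref{zeros}, the disjoint union of the projective spaces $\PP(H^0(\sE\otimes t'))$, $t'\in T[2]$, has at most four points. This contradicts Lemma \ref{many} and proves the claim.

If $h^0(K_S+\eta_j)\geq2$, then $h^1(-\eta_j)=h^1(K_S+\eta_j)\geq1$, because $\chi(K_S+\eta_j)=1$. The $\eta_j$ are distinct, and the irregularity of the maximal abelian cover is $\sum_{t\in T}h^1(t)$. So it is at least $2$.
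\end{proof}

\section{Irregular covers and Keum--Naie surfaces}

We now close the circle of implications.

\begin{theo}\label{recognition}
Let $S$ be a minimal surface with $p_g=0$ and $K_S^2=4$ which has a finite \'etale cover with $q\geq2$. Then $S$ is a Keum--Naie surface.
\end{theo}

The proof uses the following two theorems.

\begin{theo}[Xiao, \cite{Xi}]\label{slope}
Let $Z\to B$ be a relatively minimal fibration with fibres of genus $g\geq2$ over a curve of genus $b$. Then
$$K_Z^2-8(g-1)(b-1)\geq\Big(4-\frac4g\Big)\big(\chi(\hol_Z)-(g-1)(b-1)\big).$$
\end{theo}

\begin{theo}[\cite{BPS}, \cite{LZ}]\label{severi}
Let $Z$ be a minimal surface of general type and of maximal Albanese dimension, with $K_Z^2=4\chi(\hol_Z)$. Then $q(Z)=2$, and the canonical model of $Z$ is a double cover of the Albanese surface, branched on an ample divisor with at most negligible singularities.
\end{theo}

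Let $Z\to S$ be an \'etale cover with $q(Z)\geq2$. We may assume that it is Galois, with group $G$. Dividing by the kernel of the action on $H^0(\Omega^1_Z)$ does not change $q(Z)$, so we may also assume that this action is faithful. We have $K_Z^2=4\chi(\hol_Z)=4|G|$.

The first lemma adapts an argument from \cite[Section 2]{MP}.

\begin{lemma}
The surface $Z$ has maximal Albanese dimension.
\end{lemma}

\begin{proof}
Otherwise the Albanese map is a fibration, of genus $g\geq2$, over a curve $B$ of genus $b\geq2$ on which $G$ acts faithfully. Theorem \ref{slope} becomes
$$|G|\geq(g^2-1)(b-1).$$
Let $m$ be the least common multiple of the orders of the stabilizers of the points of $B$. The stabilizer of a point acts freely on the fibre $F$ over it, so its order divides $\chi(\hol_F)=1-g$. Hence $g\geq m+1$.

By the Hurwitz formula, $(2b-2)/|G|$ is a positive multiple of $1/m$. We obtain
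$$|G|\geq m(m+2)\frac{|G|}{2m}>|G|,$$
which is absurd.
\end{proof}

By Theorem \ref{severi}, the canonical model $\hat X$ of $Z$ is a double cover $\{w^2=f\}\subset L$ of the Albanese surface $A$. Here $L$ is an ample line bundle with $L^2=2\chi(\hol_Z)$.

The connected configurations of $(-2)$-curves on $S$ are simply connected, so $G$ acts freely on $\hat X$, and $\hat X/G$ is the canonical model of $S$. The group $G$ acts on $A$, and each element is determined by its linear part. It also acts on the anti-invariant summand $L^{-1}$ of the direct image of $\hol_{\hat X}$. Thus $L$ is $G$-linearized and $f$ is invariant.

\begin{lemma}\label{klein}
We have $G=\{1,\ga_1,\ga_2,\sigma\}\cong(\ZZ/2\ZZ)^2$. The $\ga_i$ have no fixed points on $A$, and their linear parts have eigenvalues $1,-1$. The element $\sigma$ has linear part $-1$, and it acts by $-1$ on the fibre of $L$ over each of its fixed points.
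\end{lemma}

\begin{proof}
Suppose that $g\neq1$ fixes a point of $A$. Since $g$ acts freely on $\hat X$, this point is not a branch point, and $g$ exchanges the two points over it. Hence $g^2=1$, and $g$ acts by $-1$ on the fibre of $L$. The fixed locus of $g$ is disjoint from the ample branch divisor, so it is finite. The linear part of $g$ is therefore $-1$.

So at most one nontrivial element $\sigma$ has fixed points. There is one, for otherwise $A/G$ would be a smooth surface with $\chi=0$ and $p_g=q=0$.

If $g\neq1,\sigma$, then $g$ and $\sigma g$ have no fixed points, so both their linear parts have the eigenvalue $1$. Thus $g$ has eigenvalues $1,-1$. It follows that $G$ is a subgroup of exponent $2$ of $GL_2(\CC)$, so $|G|\leq4$. Finally $G\neq\langle\sigma\rangle$, because $\sigma$ preserves the $2$-form of $A$, whereas $p_g(S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recognition}]
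By Lemma \ref{klein}, $L^2=8$. Write $A=V/\Lam$, with the origin at a fixed point of $\sigma$. The bundle $L$ is symmetric. So $L=L(H,\chi)$ in Appell--Humbert form, with a semicharacter $\chi:\Lam\to\{\pm1\}$. The lift of $\sigma$ which is the identity over the origin acts by $\chi(\lambda)$ on the fibre over $\lambda/2$ (\cite[Sections 4.6, 4.7]{BL}).

By Lemma \ref{klein}, $\chi$ is therefore trivial. This has two consequences. First, $L$ is the only bundle in its numerical class on which a lift of $\sigma$ acts by the same sign over all fixed points. Second, the semicharacter relation shows that $\operatorname{Im}H$ takes even values on $\Lam$. Since $L^2=8$, the form $\omega:=\frac12\operatorname{Im}H$ is unimodular. It is also $G$-invariant.

Let $J$ be the linear part of $\ga_1$, with eigenspaces $V_1$ for $1$ and $V_2$ for $-1$. These are orthogonal for $\omega$. Set $\Lam_i:=\Lam\cap V_i$, and let $d>0$ be the Pfaffian of $\omega$ on $\Lam_1$. As $\omega$ is unimodular, the projection of $\Lam$ to $V_1$ is the dual lattice $\frac1d\Lam_1$. Since $\lambda+J\lambda\in\Lam_1$ for all $\lambda\in\Lam$, we have $d\in\{1,2\}$.

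Suppose that $d=2$, and write $\ga_1(z)=Jz+v$. The relation $\ga_1^2=1$ says that the projection of $v$ to $V_1$ lies in $\frac12\Lam_1$. After subtracting an element of $\Lam$, we may then assume $v\in V_2$. But then $v/2$ is a fixed point of $\ga_1$, a contradiction.

So $d=1$. Hence $A=E_1\times E_2$ with $E_i=V_i/\Lam_i$, and $L$ is numerically a product of two bundles of degree $2$. The involution $\ga_i$ has no fixed points, so it acts on $E_i$ as the translation by a point of order two. It acts on the other factor with linear part $-1$. For suitable origins and bases of the lattices, the action of $G$ is thus that of section 1.

The natural lift of $\sigma$ to $\LL$ is the identity over all fixed points, since these do not lie on the divisor defining $\LL$. By the first consequence above, $L\cong\LL$. The linearization of $L$ differs from the natural one by a character with $\sigma\mapsto-1$. After exchanging the two factors if necessary, this character is $\ga_1\mapsto1$, $\ga_2\mapsto-1$. So $S$ is as in Definition \ref{defKN}.
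\end{proof}

\section{The moduli space of Keum--Naie surfaces is rational}

Let $\mathfrak M$ be the component of the Gieseker moduli space formed by the Keum--Naie surfaces. By \cite{BC} it is a normal irreducible variety. The following result completes the proof of Theorem \ref{main}.

\begin{theo}\label{rational}
The variety $\mathfrak M$ is birational to the quotient of $\CC^6$ by a linear action of $\ZZ/4\ZZ$. In particular, it is rational.
\end{theo}

The involution $\sigma$ acts on each $E_i$, with quotient $\PP^1$. By \cite[Sections 1, 2]{BC}, there are coordinates $x,y$ on these two lines, with poles at $0$ and $e_i/2$, on which both $\ga_1$ and $\ga_2$ act by $-1$. The invariant sections of $\LL^{\otimes2}$ are spanned by $1,x^2,y^2,x^2y^2,xy$. So a general Keum--Naie surface is birational to the quotient of
\begin{equation}\label{equations}
\begin{gathered}
u^2=1+a_1x^2+a_3x^{-2},\qquad v^2=1+a_2y^2+a_4y^{-2},\\
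w^2=xy\,(1+c_1xy+c_2x^{-1}y+c_3x^{-1}y^{-1}+c_4xy^{-1})
\end{gathered}
\end{equation}
by the involutions
\begin{align*}
\ga_1(x,y,u,v,w)&=(-x,-y,u,-v,w),\\
\ga_2(x,y,u,v,w)&=(-x,-y,-u,v,-w).
\end{align*}
The parameters $(a_j,c_j)$ which give Keum--Naie surfaces form a dense open set $U\subset(\CC^*)^8$, and $U\to\mathfrak M$ is a dominant morphism.

Let $\mathcal N\cong(\CC^*)^2\rtimes\ZZ/4\ZZ$ be the group generated by the substitutions $(x,y)\mapsto(\lambda x,\mu y)$ and by $\rho(x,y):=(y,x^{-1})$. It acts on the parameters, and $\rho$ permutes the indices $j\in\ZZ/4\ZZ$ cyclically.

\begin{lemma}\label{orbits}
The fibres of $U\to\mathfrak M$ are the orbits of $\mathcal N$.
\end{lemma}

\begin{proof}
Rescaling $x$ and $y$ does not change the surface. The substitution
$$(x',y',u',v',w'):=(y,x^{-1},v,u,w/x)$$
preserves the shape of \eqref{equations} and exchanges $\ga_1$ with $\ga_2$. So $\rho$ does not change the surface either.

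Conversely, take an isomorphism between the surfaces given by two points of $U$. The lattice $\Lam$ is the unique maximal normal abelian subgroup of $\Ga$. Hence the isomorphism lifts to the covers $\hat X$, $\hat X'$, and it conjugates $G$ to $G'$. The induced isomorphism of Albanese surfaces carries $\sigma$ to $\sigma'$ and $\{\ga_1,\ga_2\}$ to $\{\ga_1',\ga_2'\}$. So it respects the product decompositions, up to the order of the factors.

It therefore descends to an automorphism of $\PP^1\times\PP^1$ commuting with $(x,y)\mapsto(-x,-y)$. Such an automorphism has the form $(\lambda x^{\pm1},\mu y^{\pm1})$, possibly followed by the exchange of the factors. These maps form a group containing $\mathcal N$ with index two. Moving the second point in its orbit, we may thus assume that $(x',y')=(x,y)$ or $(x',y')=(y,x)$.

In the first case, comparing the branch loci of $E_i\to\PP^1$ and of $\hat X\to E_1\times E_2$ shows that the parameters are equal. In the second case, the same comparison gives $w'=\pm w$, while $\ga_1$ corresponds to $\ga_2'$. This is impossible, because $\ga_1$ fixes $w$ and $\ga_2'$ changes the sign of $w'$.
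\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By Lemma \ref{orbits}, the function field of $\mathfrak M$ is $\CC(a_j,c_j)^{\mathcal N}$. The invariant field of the torus $(\CC^*)^2$ is generated by the invariant Laurent monomials. A basis for these is
$$A_j:=a_jc_{j+1}c_{j+2}\quad(j\in\ZZ/4\ZZ),\qquad C_1:=c_1c_3,\qquad C_2:=c_2c_4.$$
Indeed, dividing by powers of the $A_j$ removes the $a_j$ from any invariant monomial. A monomial in the $c_j$ is invariant exactly when $c_1,c_3$ have equal exponents and $c_2,c_4$ have equal exponents.

The element $\rho$ permutes the $A_j$ cyclically and exchanges $C_1$ with $C_2$. This is a linear action of $\ZZ/4\ZZ$ on $\CC^6$. In coordinates which diagonalize it, the invariant Laurent monomials form a lattice of rank $6$. A basis of this lattice is a set of six independent generators of the invariant field.
\end{proof}

\section{Consequences and an open question}

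Our first consequence contains the characterization by the homotopy type proved in \cite{BC}.

\begin{cor}
Let $S$ be a smooth complex projective surface, not necessarily minimal. Assume either that $S$ is homotopy equivalent to a Keum--Naie surface, or that $p_g(S)=0$ and the graded ring $H^*(S,\FF_2)$ is isomorphic to that of a Keum--Naie surface. Then $S$ is a Keum--Naie surface.
\end{cor}

\begin{proof}
In both cases $S$ satisfies (4) and has Euler number $8$. In the first case the signature is $\pm4$. The value $4$ would give $K_S^2=28$, against the Bogomolov--Miyaoka--Yau inequality $K_S^2\leq3c_2(S)=24$. So $p_g(S)=0$ and $K_S^2=4$ in both cases.

Condition (4) depends only on $\pi_1(S)$. Hence a minimal model of $S$ is a Keum--Naie surface. It has the same $K^2$ as $S$, so it equals $S$.
\end{proof}

\begin{example}\label{higher}
Every value of $p_g$ occurs for surfaces with fundamental group $\Ga$. For $k\geq1$, replace the second factor of $\LL$ by its $k$-th power, and twist the natural linearization by the same character as before. The invariant sections of the square of this bundle include the polynomials of bidegree $(1,k)$ in $(x^2,y^2)$, so they have no common zeros.

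A general invariant section therefore gives a smooth double cover of $E_1\times E_2$ on which $G$ acts freely. This cover has $\chi=4k$ and $K^2=16k$. Its fundamental group is $\Lam$, since the branch curve is smooth and ample (\cite[Corollary 2.7]{No}). The quotient has $\pi_1\cong\Ga$, $p_g=k-1$ and $K^2=4k$.
\end{example}

The surface with $K^2=6$ in the table of the introduction shows that $H_1$ cannot take the place of $\pi/\pi^{(3)}$ in Theorem \ref{main}. We do not know whether it can once $K^2$ is prescribed.

\begin{question}
Is every minimal surface with $p_g=0$, $K^2=4$ and $H_1(S,\ZZ)\cong(\ZZ/2\ZZ)^3\times\ZZ/4\ZZ$ a Keum--Naie surface?
\end{question}

By Theorems \ref{irregular} and \ref{recognition}, the answer is positive whenever $w_2(S)$ is a product of two classes of degree one, up to the reduction of a torsion class.

\end{document}
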